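\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd,amsthm}
\title{Descent on open varieties without integral models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareMathAlphabet{\cyr}{U}{wncy}{m}{n}
\newcommand{\Sha}{\cyr{X}}
\newcommand{\Be}{\cyr{B}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\kbar}{\bar k}
\newcommand{\wS}{\widehat S}
\newcommand{\wT}{\widehat T}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
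\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Harari and
Skorobogatov which identifies, through the Poitou--Tate pairing, the
obstruction to the existence of a torsor of given extended type with a
Brauer--Manin obstruction. The obstruction class is lifted to an
extension of the structure group by $\G_m$ and then evaluated at local
points. No integral model of the variety is needed.
\end{abstract}

\medskip

Let $X$ be a variety over a number field $k$, assumed smooth and
geometrically integral, and let $S$ be a $k$-group of multiplicative
type. To study the points of $X$ by descent one first needs $X$-torsors
under $S$ of a prescribed type $\lambda$. Their existence is obstructed
by a class $\partial(\lambda)\in H^2(k,S)$. When $X$ has an adelic point
this class is locally trivial, and the central formula of descent theory
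says that its Poitou--Tate pairing with $a\in\Sha^1(\wS)$ is the
Brauer--Manin sum attached to $\lambda_*(a)$.

The formula goes back to Colliot-Th\'el\`ene and Sansuc
\cite[Sect.~3.3]{CTS}. Skorobogatov \cite{S99}, \cite[Thm.~6.1.2]{S01}
proved it whenever the invertible functions on $X\times_k\kbar$ are
constant. These proofs are long computations with cocycles. The general
case is the theorem of Harari and Skorobogatov \cite[Thm.~3.5]{HS}, who
replaced types by morphisms $\lambda:\wS\to KD'(X)$ in a derived
category. They spread out $X$, the complex $KD'(X)$ and the morphism
$\lambda$ over a ring of integers, identify the resulting complex with
one made of relative divisors \cite[App.~A]{HS}, and then apply a result
of Harari and Szamuely \cite[Prop.~3.3]{HSz08} which expresses the
Brauer--Manin sum as a cup-product with compact support. The later
variants known to us take one of these two routes: the method of
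\cite{HSz08} is used over $p$-adic function fields in \cite{Linh}, and
a formula of the same kind is proved with \v Cech cocycles in
\cite{Don}.

Our aim is to prove the theorem of Harari and Skorobogatov, for the
pairing that they use, without these steps. We regard $a$ as an
extension
$$1\to\G_m\to T\to S\to 1$$
which splits over every completion of $k$. If $b\in\Sha^2(S)$ is lifted
to $c\in H^2(k,T)$, the local splittings turn $c$ into local Brauer
classes, and the sum of their invariants is the pairing of $b$ with $a$.
This statement does not involve $X$. On the other hand, let $A\in\Br(X)$
represent $\lambda_*(a)$. One application of the axiom on morphisms of
exact triangles gives a lift $c$ of $\partial(\lambda)$ whose pull-back
to $X$ is the image of $A$. For this lift the local Brauer classes are
the values of $A$ at local points, and the theorem follows.

Some of these ideas have precedents. The formalism of $KD'(X)$ is that
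of \cite{BvH}, \cite{HSz08} and \cite{HS}. Our description of the
pairing is modelled on the homogeneous space definition of the
Cassels--Tate pairing, see \cite{PS}. Its proof is a boundary
computation of the same nature as the snake lemma argument of
\cite[Sect.~3]{HSz08}, but for an extension of finitely generated Galois
modules. The related view of the Poitou--Tate pairing as the
Brauer--Manin invariant of a gerbe appears in \cite{DEZ}.

\smallskip

The paper is organised as follows. Section~\ref{one} contains the
definitions. The description of the pairing is Proposition~\ref{formula}
in Section~\ref{two}, and the main result is Theorem~\ref{main} in
Section~\ref{three}. Section~\ref{four} is not needed for this proof.
There we show that the principal consequence of the theory, the lifting
of adelic points to torsors, can also be read off directly from Tate's
duality for id\`ele classes.

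\section{Torsors and Brauer classes}\label{one}

Throughout, $k$ is a number field, $\kbar$ is an algebraic closure, and
cohomology is \'etale or Galois. We write $\Hom_k$ for morphisms in the
derived category of discrete $\Gal(\kbar/k)$-modules, so that
$H^m(k,M)=\Hom_k(\Z,M[m])$. The subgroup of classes that vanish over
every completion $k_v$ is $\Sha^m(M)$. A subscript $v$ on a global class
or cochain denotes its restriction to $k_v$. The exact triangle of a
short exact sequence is normalised so that its third arrow induces the
usual connecting homomorphism. From class field theory we use the
invariants $\inv_v:\Br(k_v)\to\Q/\Z$, the reciprocity law, and the
vanishing of $H^3(k,\G_m)$.

Let $S$ be a group of multiplicative type over a scheme $Z$, with sheaf
of characters $\wS$. If the order of the torsion of $\wS$ is invertible
on $Z$, then
\begin{equation}\label{ext}
H^m(Z,S)=\Ext^m_Z(\wS,\G_m),
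\end{equation}
functorially in $Z$ and $S$. Indeed, $\wS$ is locally a sum of sheaves
$\Z$ and $\Z/n$ with $n$ invertible. For such $n$ the $n$-th power map
of $\G_m$ is surjective, so $\R\mathcal{H}om(\wS,\G_m)=S$.

For a $k$-scheme $p:X\to\Spec k$ put
$KD(X)=(\tau_{\leq1}\R p_*\G_m)[1]$. Following \cite{HS}, complete the
natural map $e$ to an exact triangle
\begin{equation}\label{tri}
\G_m[1]\xrightarrow{\ e\ }KD(X)\xrightarrow{\ r\ }KD'(X)
\xrightarrow{\ w\ }\G_m[2].
\end{equation}
Let $S$ be a $k$-group of multiplicative type. By (\ref{ext}) and
adjunction,
\begin{equation}\label{adj}
H^m(X,S)=\Hom_k(\wS,\R p_*\G_m[m]).
\end{equation}
Since $\wS$ sits in degree $0$, for $m=1$ this group is
$\Hom_k(\wS,KD(X))$. Hence (\ref{tri}) gives an exact sequence
\begin{equation}\label{types}
H^1(k,S)\to H^1(X,S)\xrightarrow{\ \chi\ }\Hom_k(\wS,KD'(X))
\xrightarrow{\ \partial\ }H^2(k,S),
\end{equation}
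where $\partial(\lambda)=w\circ\lambda$. The {\it extended type} of a
torsor $Y\to X$ is $\chi([Y])$.

Write $\Br(X)=H^2(X,\G_m)$. The truncation triangle of $\R p_*\G_m$
identifies $H^1(k,KD(X))$ with
$\Br_1(X)=\ker[\Br(X)\to\Br(X\times_k\kbar)]$. So $r$ induces a map
$$r:\Br_1(X)\to H^1(k,KD'(X)).$$
Its kernel is the image of $\Br(k)$, and it is surjective because
$H^3(k,\G_m)=0$.

Finally, let $X$ be a smooth geometrically integral variety with an
adelic point $(P_v)$. For $\alpha\in\Sha^1(KD'(X))$ put
\begin{equation}\label{defi}
i(\alpha)=\sum_v\inv_v A(P_v),\qquad\text{where }
A\in\Br_1(X),\ r(A)=\alpha.
\end{equation}
This is the Brauer--Manin pairing on the group
$\Be(X)\cong\Sha^1(KD'(X))$ of locally constant classes modulo constant
ones. The sum does not depend on $A$ or $(P_v)$; in any case our proof
applies to every choice of these.

\section{A formula for the Poitou--Tate pairing}\label{two}

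We first recall the pairing used in \cite{HS}. Let $U$ be a non-empty
open subscheme of $\Spec\mathcal O_k$, and let $\Sigma$ be the finite
set of places not on $U$, including the archimedean ones. For a sheaf
$F$ on $U$ let $C^*(U,F)$ and $C^*(k_v,F)$ be cochain complexes
computing the cohomology of $U$ and of the decomposition group at $v$.
We take them to be exact functors of $F$, equipped with restriction maps
$x\mapsto x_v$. (Godement resolutions will do. At archimedean places one
passes to complete cochains, which give Tate cohomology.) Cohomology
with compact support $H^*_c(U,F)$ is the cohomology of the shifted cone
$$C^m_c(U,F)=C^m(U,F)\oplus\bigoplus_{v\in\Sigma}C^{m-1}(k_v,F),\qquad
d(x,(y_v))=(dx,(-x_v-dy_v)),$$
see \cite[Sect.~II.2]{ADT}. The first projection induces
$H^m_c(U,F)\to H^m(U,F)$, and the map $(y_v)\mapsto(0,(y_v))$ induces
$$\delta:\bigoplus_{v\in\Sigma}H^{m-1}(k_v,F)\to H^m_c(U,F).$$
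For $F=\G_m$ the local group in degree $2$ is the Brauer group of the
henselisation of $k$ at $v$, which equals $\Br(k_v)$. The trace
isomorphism $\tr:H^3_c(U,\G_m)\to\Q/\Z$ of \cite[Prop.~II.2.6]{ADT} is
normalised by
\begin{equation}\label{trace}
\tr\circ\,\delta=\sum_{v\in\Sigma}\inv_v.
\end{equation}

Let $b\in\Sha^2(S)$ and $a\in\Sha^1(\wS)$. For small $U$ the group $S$
extends to a $U$-group of multiplicative type, again denoted by $S$, to
which (\ref{ext}) applies. Since $H^2(k,S)=\varinjlim H^2(U,S)$
\cite[Lemma~III.1.16]{EC}, we can assume that $b$ lifts to
$b_U\in H^2(U,S)$. Lift $a$ to $a_U\in H^1_c(U,\wS)$. Then by definition
$$\langle b,a\rangle_{PT}=\tr(b_U\cup a_U),$$
where $b_U\cup a_U$ is the image of $a_U$ under
$b_U:\wS\to\G_m[2]$.\footnote{The choices do not matter. As
$H^1(U,\wS)$ injects into $H^1(k,\wS)$, two lifts of $a$ differ by an
element of the image of $\delta$, which $b_U$ kills because $b$ is
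locally trivial. Two lifts of $b$ agree on a smaller open set, and the
product is compatible with shrinking $U$. The sign conventions, which we
have made explicit, are left implicit in \cite{HS}; replacing $\delta$
by $-\delta$ in (\ref{trace}) would change the sign of the pairing.}

\medskip

Now represent $a$ by an extension of Galois modules, that is, choose an
exact sequence
\begin{equation}\label{That}
0\to\wS\xrightarrow{\ j\ }\wT\xrightarrow{\ \varepsilon\ }\Z\to0
\end{equation}
whose connecting homomorphism sends $1$ to $a$. Let
$$1\to\G_m\xrightarrow{\ \iota\ }T\to S\to1$$
be the dual sequence. As $a_v=0$, for each place $v$ we can choose an
element $n_v\in\wT$, fixed by the decomposition group at $v$, with
$\varepsilon(n_v)=1$. In other words, $n_v:T\to\G_m$ is a character
defined over $k_v$ such that $n_v\circ\iota=\mathrm{id}$.

\begin{prop}\label{formula}
If $c\in H^2(k,T)$ maps to $b\in\Sha^2(S)$, then almost all of the
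classes $n_{v*}(c_v)\in\Br(k_v)$ are zero, and
$$\langle b,a\rangle_{PT}=\sum_v\inv_v n_{v*}(c_v).$$
\end{prop}

\begin{proof}
Take $U$ so small that $\wT$ is unramified on $U$, the order of its
torsion is invertible on $U$, and $c$ lifts to $c_U:\wT\to\G_m[2]$ over
$U$. Then $b_U=c_U\circ j$ lifts $b$.

Choose $n\in C^0(U,\wT)$ with $\varepsilon(n)=1$, and consider the
cocycle
$$d(n,0)+(0,(n_v))=(dn,\,(n_v-n|_{k_v}))\ \in\ C^1_c(U,\wT).$$
The right hand side is killed by $\varepsilon$, so it defines a class
$a_U\in H^1_c(U,\wS)$. This class lifts $a$, because $dn$ represents the
image of $1$ under the connecting homomorphism. The left hand side shows
that $j_*(a_U)=\delta((n_v))$. The class $c_U$ has even degree, so
$c_{U*}$ commutes with $\delta$, and we obtain
$$b_U\cup a_U=c_{U*}\,j_*(a_U)=c_{U*}\,\delta((n_v))
=\delta\bigl((n_{v*}(c_v))_{v\in\Sigma}\bigr).$$
By (\ref{trace}) we have
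$\langle b,a\rangle_{PT}=\sum_{v\in\Sigma}\inv_v n_{v*}(c_v)$. This
holds for every sufficiently large $\Sigma$, which proves both claims.
\end{proof}

\paragraph{Remark}
It is left open in \cite{HS} whether this pairing agrees with the
classical one defined by cocycles (for abelian varieties a comparison of
this kind is made in \cite{HSz05}). We do not need this, but the
proposition gives it at once. Let $\alpha$ and $\beta$ be Galois
cocycles representing $a$ and $b$. Choose a $2$-cochain $h$ with values
in $\kbar^*$ such that $dh=\beta\cup\alpha$, and elements $m_v\in\wS$
such that $dm_v=\alpha_v$. Up to the choice of an overall sign, Tate's
pairing is
$$\sum_v\inv_v(h_v-\beta_v\cup m_v),$$
cf.\ \cite[Sect.~I.4]{ADT}. It is independent of $h$ by reciprocity, and
of $m_v$ because $b_v=0$. As $H^3(k,\G_m)=0$, we can lift $\beta$ to a
cocycle $\gamma$ with values in $T(\kbar)$. Write $\alpha=dn$ with
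$n\in\wT$ and $\varepsilon(n)=1$. We can then take $h=\gamma\cup n$ and
$m_v=n-n_v$, so that $h_v-\beta_v\cup m_v=\gamma_v\cup n_v$. Thus Tate's
sum is the sum in Proposition~\ref{formula}.

\section{Existence of torsors}\label{three}

We can now prove \cite[Thm.~3.5]{HS}.

\begin{theo}[Harari--Skorobogatov]\label{main}
Suppose that the smooth geometrically integral $k$-variety $X$ has an
adelic point. For every $k$-group $S$ of multiplicative type and every
$\lambda\in\Hom_k(\wS,KD'(X))$ the class $\partial(\lambda)$ lies in
$\Sha^2(S)$, and
$$\langle\partial(\lambda),a\rangle_{PT}=i(\lambda_*(a))
\qquad\text{for all }a\in\Sha^1(\wS).$$
\end{theo}

\begin{proof}
Fix $(P_v)\in X(\A_k)$. Since $e[1]\circ w=0$, we see from (\ref{adj})
that $p^*\partial(\lambda)=0$ in $H^2(X,S)$. Evaluating at $P_v$ gives
$\partial(\lambda)_v=0$, so $\partial(\lambda)\in\Sha^2(S)$.

Let $a\in\Sha^1(\wS)$, and let $T$ and $n_v$ be as in Section~\ref{two}.
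Take any $A\in\Br_1(X)$ with $r(A)=\lambda_*(a)$. This equality says
that the right hand square of the following diagram commutes:
$$\begin{CD}
\wS @>{j}>> \wT @>{\varepsilon}>> \Z @>{a}>> \wS[1]\\
@V{\lambda}VV @V{c}VV @V{A}VV @VV{\lambda[1]}V\\
KD'(X) @>{w}>> \G_m[2] @>{e[1]}>> KD(X)[1] @>{r[1]}>> KD'(X)[1].
\end{CD}$$
Both rows are exact triangles. The top one comes from (\ref{That}). The
bottom one is (\ref{tri}) rotated twice, the two resulting signs being
removed by the automorphism $-1$ of $KD(X)[1]$. By the axiom (TR3) of
triangulated categories there is a morphism $c$ which makes the other
two squares commute.

View $c$ as an element of $H^2(k,T)$. The left hand square says that $c$
maps to $\partial(\lambda)$. By (\ref{adj}), the middle square gives
$$p^*c=\iota_*(A)\quad\text{in }H^2(X,T).$$
Evaluating at $P_v$ we get $c_v=\iota_*(A(P_v))$. Since
$n_v\circ\iota=\mathrm{id}$, it follows that $n_{v*}(c_v)=A(P_v)$. Now
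Proposition~\ref{formula} and (\ref{defi}) give
\[\langle\partial(\lambda),a\rangle_{PT}=\sum_v\inv_vA(P_v)
=i(\lambda_*(a)).\qedhere\]
\end{proof}

\paragraph{Remarks}
1. The only objects that we had to extend over $U$ are the finitely
generated module $\wT$ and the class $c$. The variety $X$, the complex
$KD'(X)$ and the morphism $\lambda$ stay over $k$.

\smallskip

2. The proof uses no duality theorem, no compactification of $X$ and no
description of $KD(X)$ by divisors. In fact, if the right hand side is
read as $\sum_v\inv_vA(P_v)$, it applies to any $k$-variety with points
$P_v\in X(k_v)$ for all $v$.

\medskip

As in \cite{HS}, duality enters when one wants to produce torsors.

\begin{cor}
Under the assumptions of Theorem~\ref{main}, an $X$-torsor of extended
type $\lambda$ exists if and only if $i$ vanishes on
$\lambda_*(\Sha^1(\wS))$. In particular, every extended type is realised
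if $X(\A_k)^{\Be(X)}\neq\emptyset$.
\end{cor}

\begin{proof}
By (\ref{types}) such a torsor exists exactly when
$\partial(\lambda)=0$. The pairing
$\Sha^2(S)\times\Sha^1(\wS)\to\Q/\Z$ is a perfect pairing of finite
groups \cite[Thm.~5.7]{Dem}, so the claim follows from the theorem.
\end{proof}

\section{Complement: lifting adelic points}\label{four}

Put $\Br_\lambda(X)=r^{-1}(\lambda_*(H^1(k,\wS)))\subset\Br_1(X)$. The
following form of the descent theorem is usually obtained in two stages.
Theorem~\ref{main} and duality provide a torsor, and then a cup-product
formula and the Poitou--Tate exact sequence provide the right twist of
it, see \cite[Thm.~1.4, Prop.~3.1]{HS}. Both stages can be done at once
by applying Section~\ref{one} to the $k$-scheme $\Spec\A_k$.

We need two facts from class field theory. Let $J=\varinjlim\A_L^*$,
where $L$ runs over the finite extensions of $k$ in $\kbar$, and let
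$C=J/\kbar^*$. Firstly, $H^2(k,J)=\bigoplus_v\Br(k_v)$ and
$H^2(k,C)=\Q/\Z$, and the natural map between these groups is
$\sum_v\inv_v$. Secondly, for a finitely generated Galois module $M$,
Tate's duality theorem says that the map
\begin{equation}\label{tate}
\Ext^1_k(M,C)\to\Hom(H^1(k,M),\Q/\Z),\qquad\xi\mapsto\xi_*,
\end{equation}
is an isomorphism \cite[Thm.~I.1.8, Thm.~I.4.6(a)]{ADT}. We only use its
injectivity.

\begin{theo}\label{lift}
Let $X$ be a smooth geometrically integral $k$-variety, $S$ a $k$-group
of multiplicative type, and $\lambda\in\Hom_k(\wS,KD'(X))$. A point
$P=(P_v)\in X(\A_k)$ is orthogonal to $\Br_\lambda(X)$ if and only if it
lifts to an adelic point of some $X$-torsor of extended type $\lambda$.
\end{theo}

\begin{proof}
Let $Z=\Spec\A_k$. Adelic points of a $k$-variety are the same as
$k$-morphisms from $Z$ to it \cite[Sect.~3]{Con}. Each ring $\A_L$ is a
filtered union of products of local rings. An invertible module over
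such a product is the product of its components, hence is free.
Therefore $\Pic(\A_L)=0$, so that $KD(Z)=J[1]$ and $KD'(Z)=C[1]$.

The map $P^*:KD(X)\to KD(Z)$ extends to a morphism between the triangles
(\ref{tri}) for $X$ and $Z$ which is the identity on $\G_m[1]$. From
(\ref{types}) we obtain a commutative diagram with exact rows
$$\begin{CD}
H^1(k,S) @>>> H^1(X,S) @>{\chi}>> \Hom_k(\wS,KD'(X))
@>{\partial}>> H^2(k,S)\\
@| @V{P^*}VV @V{P^*}VV @|\\
H^1(k,S) @>>> H^1(Z,S) @>>> \Ext^1_k(\wS,C) @>>> H^2(k,S).
\end{CD}$$
We show that each of the two conditions is equivalent to the vanishing
of $\xi=P^*\lambda$.

If $P$ lifts to a torsor $Y$ of extended type $\lambda$, then
$P^*[Y]=0$, so $\xi=0$. Conversely, suppose that $\xi=0$. Then
$\partial(\lambda)=0$, so $\lambda=\chi([Y])$ for some $Y$, and $P^*[Y]$
comes from $H^1(k,S)$. Subtracting this constant class from $[Y]$ we get
a torsor of extended type $\lambda$ whose pull-back by $P$ is trivial,
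so $P$ lifts to it.

Now let $a\in H^1(k,\wS)$, and let $A\in\Br_1(X)$ be any class with
$r(A)=\lambda_*(a)$. Then $\xi_*(a)\in H^2(k,C)$ is the image of
$P^*A=(A(P_v))\in H^2(k,J)$, that is,
$$\xi_*(a)=\sum_v\inv_vA(P_v).$$
Hence $P$ is orthogonal to $\Br_\lambda(X)$ if and only if $\xi_*=0$. By
(\ref{tate}) this means that $\xi=0$.
\end{proof}

\paragraph{Remark}
The bottom row of the diagram is part of the $\Ext$-sequence of
$0\to\kbar^*\to J\to C\to0$ from which Tate derived the Poitou--Tate
sequence, see \cite[Sect.~I.4]{ADT} and the historical account in
\cite{Mil25}. Harpaz and Schlank \cite[Sect.~8]{HaSc} use duality with
values in $C$ to compare the Brauer--Manin obstruction with their
homological obstruction. Pulling back cohomology classes to $\Spec\A_k$
is a common device, see for example \cite{LW}. What we have added is to
pull back the extended type itself, before any torsor is known to exist.

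\end{document}
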